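\documentclass[10pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\title{On singularities of minimal degenerations over wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{kor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\newenvironment{prf}[1][Proof.]{\par\noindent{\em #1}\hspace*{6pt}}
  {\hspace*{12pt}$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\dhom}[2]{\langle #1,#2\rangle}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\orb}[1]{\mathcal{O}_{#1}}
\newcommand{\clo}[1]{\overline{\mathcal{O}}_{#1}}
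\newcommand{\hl}{\hat{\lambda}}

\begin{document}

\maketitle

\begin{abstract}
  We determine which singularities occur in closures of orbits of modules.
  Up to smooth equivalence they are exactly the singularities of reduced
  equidimensional varieties. Over any fixed wild quiver, each such
  singularity of dimension $d$ occurs at a minimal disjoint degeneration of
  codimension $d+1$. In codimension two we obtain all curve singularities
  and all sandwiched surface singularities, whereas for tame quivers Zwara
  found only two series.
\end{abstract}

\section{Introduction}

The isomorphism classes of representations of a quiver with a given dimension
vector are the orbits of a linear group action. A representation $M$
degenerates into $N$ if $N$ lies in the closure of the orbit of $M$. The
singularity of this closure at $N$, taken up to smooth equivalence, is denoted
by $\Sing(M,N)$. A basic problem, pursued since the work of Bongartz
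\cite{Bo94} and surveyed in \cite{Z11}, is to find out which singularities
arise in this way. The cases of most interest are those where the degeneration
is minimal or has small codimension.

All known classifications give short lists. The minimal singularities were
found by Kraft and Procesi \cite{KP} for a single nilpotent matrix, by Bongartz
\cite{Bo94} for Dynkin quivers and by Bender and Bongartz \cite{BB} for matrix
pencils. Zwara proved that over any algebra an orbit closure is regular along
each orbit of codimension one \cite{Z05a}. In codimension two he showed that
there are no singularities for Dynkin quivers \cite{Z05b}, and that extended
Dynkin quivers give only the Kleinian singularities $\mathsf{A}_r$ and the
cones $\mathsf{C}_r$ over rational normal curves \cite{Z07}.

For wild quivers little has been known. Zwara's example \cite{Z03} of an orbit
closure which is neither unibranch nor Cohen--Macaulay was carried over to all
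quivers of infinite type by Chindris \cite{Ch}. Universality theorems are
available for many moduli spaces \cite{Va} and for quiver Grassmannians
\cite{Re}, but they do not concern the closure of a single orbit. Olbricht
\cite{Ol} showed that almost all wild quivers have minimal disjoint
degenerations of arbitrary codimension between preprojective modules. He
encodes a degeneration by its deformation shape, the difference of the two
Hom-dimension functions, and builds his main examples by attaching one
additional vertex to a quiver that is well understood. Minimality follows
because any smaller shape would still force the full codimension. We use this
minimality argument outside the preprojective component, where a construction
in a Grassmannian allows us to prescribe the
singularity as well as the codimension.

Theorem \ref{thm_all} solves the problem stated above. A singularity occurs in
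an orbit closure if and only if it is reduced and equidimensional. If it has
dimension $d$, then it occurs over every wild quiver, and also for pairs of
matrices under conjugation, at a minimal disjoint degeneration of codimension
$d+1$. For singular curves this codimension is the least possible by
\cite{Z05a}. In particular, an orbit closure can have any curve singularity
along a divisor.

Theorem \ref{thm_blowup} is more precise about the codimension: every point of
every blow-up of $\IA^n$ occurs in codimension $n$. For $n=2$ this includes
all toric surface singularities. Hence Zwara's list in codimension two fails
for every wild quiver, even among normal singularities. Theorem
\ref{thm_split} shows that such normal examples need an indecomposable $N$:
for disjoint degenerations into a direct sum, the list remains valid at normal
points over any algebra.

In section 2 we fix the notation, define deformation shapes for arbitrary
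modules and prove two reduction lemmas. Section 3 contains the three theorems,
the deduction of theorem \ref{thm_all} from theorem \ref{thm_blowup} and the
proof of theorem \ref{thm_split}. Section 4 is devoted to the construction
that proves theorem \ref{thm_blowup}.

We do not obtain the complete list of singularities for a fixed codimension.
For instance, we do not know whether the Kleinian singularity $\mathsf{D}_4$
occurs in codimension two. Our argument also leaves out the wild algebras that
are not strictly wild.

\subsection{Acknowledgements}

Deformation shapes are taken from \cite{Ol} and go back to Riedtmann \cite{Ri}.
The study of degenerations through orbit closures in Grassmannians is due to
Huisgen-Zimmermann \cite{HZ}; two-dimensional closures are examined in
\cite{BCH}. The limit in section 4 is a version of MacPherson's graph
construction and of the deformation to the normal cone \cite{Fu}. The
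substitution in lemma \ref{lem_stable} is the one familiar from Tougeron's
implicit function theorem.

\section{Notation and two reductions}

The field $k$ is algebraically closed, of any characteristic. A
\emph{variety} is a reduced separated scheme of finite type over $k$, and
points are closed points. Two pointed varieties are \emph{smoothly equivalent}
\cite{He} if a third one has smooth morphisms to both. We write $\Sing(X,x)$
for the class of $(X,x)$. Regularity, normality and equidimensionality at $x$
depend only on this class, and so does the codimension of the singular locus
at $x$. By Artin approximation, pointed varieties with isomorphic completed
local rings are smoothly equivalent. We denote by $\mathsf{A}_r$ the class of
the surface $ab=c^{r+1}$ at the origin, and by $\mathsf{C}_r$ the class of the
vertex of the cone over the rational normal curve of degree $r$.

Algebras are finitely generated, modules have finite dimension, and quivers
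are finite, connected and without oriented cycles. A quiver is \emph{wild} if
it is neither Dynkin nor extended Dynkin. We put
$\dhom{M}{N}:=\dim_k\Hom(M,N)$. The group $GL_d$ acts on the variety
$\md_A^d$ of $A$-module structures on $k^d$, and $\orb{M}$ is the orbit of
$M$. If $N\in\clo{M}$, then $M$ \emph{degenerates} into $N$ and we set
$\Sing(M,N):=\Sing(\clo{M},N)$. The \emph{codimension} of the degeneration is
\[
  \dim\orb{M}-\dim\orb{N}=\dhom{N}{N}-\dhom{M}{M}.
\]
The degeneration is \emph{disjoint} if $M$ and $N$ have no common nonzero
direct summand. It is \emph{minimal} if the two orbits are different and no
third orbit lies between them.

By \cite{Bo91}, degenerations, their codimensions and their singularities are
preserved by Morita equivalences of finite dimensional algebras, and for a
path algebra they can be computed in the representation spaces of the quiver.
We also use Auslander's theorem \cite{Au}: over a finite dimensional algebra,
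$\dhom{U}{M}=\dhom{U}{N}$ for all $U$ implies $M\cong N$.

An algebra $A$ is \emph{strictly wild} if for each finite dimensional algebra
$\Lambda$ there is a fully faithful exact $k$-linear functor
$\md\,\Lambda\to\md\,A$. Path algebras of wild quivers and the free algebra on
two generators are strictly wild \cite[chapters XVIII and XIX]{SS}.

\begin{defn}
  Let $M$ and $N$ be modules of the same dimension. Their \emph{deformation
  shape} is the pair of functions
  \[
    \delta_{M,N}(U):=\dhom{N}{U}-\dhom{M}{U},\qquad
    \delta'_{M,N}(U):=\dhom{U}{N}-\dhom{U}{M}.
  \]
  We write $M\leq N$ if both are nonnegative. In this case the shape is
  \emph{minimal} if $M\not\cong N$ and every $L$ with $M\leq L\leq N$ is
  isomorphic to $M$ or to $N$.
\end{defn}

By semicontinuity, $M\leq N$ holds whenever $M$ degenerates into $N$. So a
degeneration with minimal shape is minimal. The converse of the first
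implication fails in general \cite{Ri,DKMV}, and therefore the degenerations
themselves will have to be constructed geometrically. If $M\leq L\leq N$, then
the shape of $L$ and $N$ lies between zero and the shape of $M$ and $N$. In
particular it vanishes wherever the latter does.

The first lemma frees us to choose the quiver. Its assertion about
singularities is a special case of a theorem of Zwara \cite{Z02}.

\begin{lem}\label{lem_transfer}
  Let $\Lambda$ be finite dimensional and let $F:\md\,\Lambda\to\md\,A$ be a
  fully faithful exact $k$-linear functor. Suppose that $M$ degenerates into
  $N$.
  \begin{enumerate}
  \item $FM$ degenerates into $FN$ with the same codimension, and
    $\Sing(FM,FN)=\Sing(M,N)$.
  \item If the shape of $M$ and $N$ is minimal, so is that of $FM$ and $FN$.
  \end{enumerate}
\end{lem}

\begin{prf}
  We have $F\cong F(\Lambda)\otimes_\Lambda-$, and $F(\Lambda)$ is a
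  projective generator as a right $\Lambda$-module. Let $B$ be its
  endomorphism algebra. Then $F$ is a Morita equivalence onto $\md\,B$
  followed by the restriction along a homomorphism $\varphi:A\to B$. So we may
  assume that $F$ is this restriction.

  For an $A$-module $L$ of dimension $d$, consider the evaluation
  $\epsilon:\Hom_A(B,L)\to L$ at $1$. If $L$ comes from a $B$-module, then
  $\epsilon$ is bijective because $F$ is full. Conversely, if $\epsilon$ is
  bijective, then $L$ comes from the $B$-module $\Hom_A(B,L)$. The kernel of
  $\epsilon$ is $\Hom_A(B/\varphi(A),L)$. Hence the image of $\md_B^d$ in
  $\md_A^d$ is the locally closed set
  \[
    \Sigma:=\{L\mid \dhom{B/\varphi(A)}{L}=0,\ \dhom{B}{L}\geq d\}.
  \]
  \begin{enumerate}
  \item On $\Sigma$ the spaces $\Hom_A(B,L)$ have constant dimension $d$ and
    form a vector bundle. So the action $b\cdot x=(\epsilon^{-1}x)(b)$ depends
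    regularly on $L$, and $\md_B^d\to\Sigma$ is an equivariant isomorphism. It
    maps $\clo{M}$ onto $\clo{FM}\cap\Sigma$. This set is locally closed and
    dense in $\clo{FM}$, hence open.
  \item The function $\delta'_{FM,FN}$ vanishes at $B$ and at $B/\varphi(A)$.
    Thus $FM\leq L\leq FN$ implies $L\in\Sigma$, say $L\cong FL'$. Since $F$
    is fully faithful, we get $M\leq L'\leq N$.
  \end{enumerate}
  This proves both parts.
\end{prf}

The second lemma describes the effect of one additional vertex. Let $P$ be a
representation of a quiver $\mathcal{Q}'$, let $W$ be its space at a vertex
$q$, and put $E:=\End(P)$. We obtain $\mathcal{Q}$ from $\mathcal{Q}'$ by
adding a vertex $w$ and an arrow $w\to q$. For a subspace $X\subseteq W$ we
denote by $[X]$ the representation of $\mathcal{Q}$ which extends $P$ by the
inclusion of $X$.

\begin{lem}\label{lem_vertex}
  Let $K\subseteq W$ have dimension $p$, let $Z$ be the closure of the orbit
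  $E^\times K$ in the Grassmannian $\mathrm{Gr}_p(W)$, and let $X_0\in Z$.
  \begin{enumerate}
  \item For all subspaces $X,X'$ we have
    $\Hom([X],[X'])=\{e\in E\mid eX\subseteq X'\}$.
  \item $[K]$ degenerates into $[X_0]$, and $\Sing([K],[X_0])=\Sing(Z,X_0)$.
  \item If $[K]\leq L\leq[X_0]$, then $L\cong[X]$ for some $X$ of dimension
    $p$.
  \end{enumerate}
\end{lem}

\begin{prf}
  Part (a) is immediate from the definition.

  For (b), let $G'$ be the base change group of $P$, let $\mathcal{I}$ be the
  variety of injective maps $k^p\to W$, and let
  $\pi:\mathcal{I}\to\mathrm{Gr}_p(W)$ send a map to its image. The
  scheme-theoretic stabiliser of $P$ is open in the vector space $E$, so the
  orbit map $G'\to\orb{P}$ is smooth. Therefore
  \[
    G'\times\mathcal{I}\to\orb{P}\times\mathcal{I},\qquad
    (g,\iota)\mapsto(gP,g_q\iota)
  \]
  is smooth and surjective. The preimage of $\orb{[K]}$ is
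  $G'\times\pi^{-1}(E^\times K)$. Taking preimages under a smooth morphism
  commutes with taking closures and preserves reducedness. Hence
  $G'\times\pi^{-1}(Z)$ maps smoothly onto $Z$ and onto
  $\clo{[K]}\cap(\orb{P}\times\mathcal{I})$. The last set is open in
  $\clo{[K]}$, because $\orb{P}$ is open in its closure.

  For (c), note that $w$ is a source. If $U$ vanishes at $w$, then $\Hom(U,L)$
  depends only on the restriction of $L$ to $\mathcal{Q}'$. Thus
  $\delta'_{[K],[X_0]}$ vanishes at all such $U$, and this restriction is
  isomorphic to $P$ by Auslander's theorem. The same function vanishes at the
  simple module belonging to $w$. So the new arrow acts injectively on $L$.
\end{prf}

\section{The singularities that occur over wild quivers}

\begin{thm}\label{thm_all}
  Let $A$ be a strictly wild algebra, for example the path algebra of a wild
  quiver. Let $(X,x)$ be a pointed variety and $d:=\dim_xX$. The following are
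  equivalent:
  \begin{enumerate}
  \item All irreducible components of $X$ through $x$ have dimension $d$.
  \item $\Sing(X,x)=\Sing(M,N)$ for some degeneration over some algebra.
  \item $\Sing(X,x)=\Sing(M,N)$ for a minimal disjoint degeneration of
    $A$-modules of codimension $d+1$.
  \end{enumerate}
\end{thm}

We derive this from the following statement, which is proved in section 4.

\begin{thm}\label{thm_blowup}
  Let $A$ be strictly wild. Let $Y$ be an irreducible variety with a
  birational morphism to $\IA^n$, where $n\geq1$, and let $b\in Y$. Then there
  is a degeneration of an $A$-module $M$ into an $A$-module $N$ such that:
  \begin{enumerate}
  \item $\Sing(M,N)=\Sing(Y,b)$.
  \item $\End(M)\cong k\times k$, and $\End(N)$ is local of dimension $n+2$.
    In particular, the degeneration is disjoint of codimension $n$.
  \item The deformation shape of $M$ and $N$ is minimal.
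  \end{enumerate}
\end{thm}

The link between the two theorems is that, after multiplication with a line,
any equidimensional singularity can be found on such a variety $Y$.

\begin{lem}\label{lem_stable}
  Let $X$ be an affine variety of pure dimension $d\geq1$ and $x\in X$. There
  are an irreducible affine variety $Y$ with a birational morphism to
  $\IA^{d+1}$ and a morphism $X\times\IA^1\to Y$ which is \'etale at $(x,0)$.
\end{lem}

\begin{prf}
  Put $R:=k[X]$. A general linear projection $X\to\IA^d$ is finite, and it is
  \'etale at some point of each component. So $R$ is a finite torsion-free
  module over a polynomial ring $k[t]=k[t_1,\ldots,t_d]$, and
  $R\otimes_{k[t]}k(t)$ is an \'etale algebra over the infinite field $k(t)$.
  This algebra is generated by one element, which we may take in $R$. Its
  minimal polynomial $f\in k[t][z]$ is monic and separable, and
  $R_0:=k[t,z]/(f)$ is a subring of $R$. Write $f'$ for
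  $\partial f/\partial z$. We choose a nonzero $\Delta\in k[t]$ such that
  \[
    \Delta(x)=0,\qquad \Delta R\subseteq R_0,\qquad
    \Delta=\alpha f+\beta f'\quad\textrm{with }\alpha,\beta\in k[t,z].
  \]
  Each of these conditions defines a nonzero ideal of $k[t]$, so this is
  possible. Choose $p_1,\ldots,p_m\in k[t,z]$ such that the fractions
  $p_i/\Delta$ represent generators $r_i$ of $R$ over $R_0$. Inside
  $k[t,z][\Delta^{-1}]$ we define
  \[
    q_0:=f/\Delta^3,\qquad q_i:=p_i/\Delta\quad(1\leq i\leq m),\qquad
    S:=k[t,z,q_0,\ldots,q_m].
  \]
  Then $Y:=\Spec S$ is irreducible and birational over $\IA^{d+1}$.

  Consider the homomorphism of $k[t]$-algebras
  \[
    \psi:k[t,z][\Delta^{-1}]\to R[s][\Delta^{-1}],\qquad
    z\mapsto z+\Delta^2\beta s.
  \]
  In $R$ we have $f=0$ and $\beta f'=\Delta$. So Taylor expansion gives
  $\psi(f)\in\Delta^3s+\Delta^4R[s]$ and
  $\psi(p_i)\in\Delta r_i+\Delta^2R[s]$. Hence $\psi$ maps $S$ into $R[s]$,
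  and modulo $\Delta$ it acts by
  \begin{equation}\label{eq_gen}
    z\mapsto z,\qquad q_0\mapsto s,\qquad q_i\mapsto r_i\quad(1\leq i\leq m).
  \end{equation}

  We construct an inverse modulo $\Delta$. Let $\hat{S}$ be the $\Delta$-adic
  completion of $S$. It is flat over $S$, so $\Delta$ is not a zero divisor in
  it. In $S$ we have $f=\Delta^3q_0$ and $\beta f'=\Delta-\alpha\Delta^3q_0$.
  For an indeterminate $\sigma$ this yields
  \[
    f(t,z+\Delta^2\beta\sigma)=\Delta^3\bigl(q_0+\sigma+\Delta h(\sigma)\bigr)
    \quad\textrm{with }h\in S[\sigma].
  \]
  The equation $\sigma=-q_0-\Delta h(\sigma)$ is solved in $\hat{S}$ by
  iteration. We obtain a root $\zeta\in z+\Delta^2\hat{S}$ of $f$, and with it
  a homomorphism $R_0[\Delta^{-1}]\to\hat{S}[\Delta^{-1}]$. This sends $r_i$
  to $p_i(t,\zeta)/\Delta\in q_i+\Delta\hat{S}$, so it maps $R$ into
  $\hat{S}$. We extend it to $R[s]$ by $s\mapsto q_0$. The induced map
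  $R[s]/(\Delta)\to\hat{S}/(\Delta)=S/(\Delta)$ is inverse to (\ref{eq_gen})
  on generators.

  Thus $\psi:S\to R[s]$ is bijective modulo $\Delta$. As $\Delta$ is not a
  zero divisor in either ring, it is bijective modulo every power of $\Delta$.
  Since $\Delta(x)=0$, it induces an isomorphism between the completed local
  rings at $(x,0)$ and at its image.
\end{prf}

\begin{prf}[Proof of theorem \ref{thm_all}.]
  Clearly (c) implies (b). Orbit closures are irreducible, so (b) implies (a).
  Assume (a). If $d=0$, we apply theorem \ref{thm_blowup} to $Y=\IA^1$.
  Otherwise we shrink $X$ to an affine variety of pure dimension $d$. Lemma
  \ref{lem_stable} provides a point $b\in Y$ with $\Sing(Y,b)=\Sing(X,x)$, and
  theorem \ref{thm_blowup} applies with $n=d+1$.
\end{prf}

A normal surface singularity is \emph{sandwiched} \cite{Sp} if it has the same
completion as a point on the blow-up of an ideal of finite colength in
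$k[[\lambda_1,\lambda_2]]$.

\begin{kor}
  Over any wild quiver, the following occur at minimal disjoint degenerations
  of codimension two:
  \begin{enumerate}
  \item every singular point of a reduced curve; the orbit closure is then
    singular along a divisor,
  \item every sandwiched singularity, in particular every singularity of a
    normal toric surface.
  \end{enumerate}
\end{kor}

\begin{prf}
  Part (a) is the case $d=1$ of theorem \ref{thm_all}. Part (b) is the case
  $n=2$ of theorem \ref{thm_blowup}. Indeed, an ideal of finite colength is
  generated by polynomials. The monoid of characters of a normal affine toric
  surface contains a basis of $\IZ^2$, which defines a birational morphism to
  $\IA^2$.
\end{prf}

For example, the singularity of
$\Spec k[\lambda_1,\lambda_2,\lambda_1^3/\lambda_2,\lambda_1^5/\lambda_2^2]$ is
resolved by one $(-2)$-curve and one $(-3)$-curve, so it is neither an
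$\mathsf{A}_r$ nor a $\mathsf{C}_r$. The modules $N$ in theorem
\ref{thm_blowup} are indecomposable, in contrast to those of \cite{Ol}. For
examples like this one there is no other choice:

\begin{thm}\label{thm_split}
  Over any algebra, consider a disjoint degeneration of codimension two of $M$
  into $N=U\oplus V$ with $U,V\neq0$. If $\clo{M}$ is normal and singular at
  $N$, then $\Sing(M,N)$ is $\mathsf{A}_r$ or $\mathsf{C}_r$ for some $r$.
\end{thm}

\begin{prf}
  We view modules as tuples of matrices, divided into four blocks according to
  $U\oplus V$. The tangent space of $\orb{N}$ at $N$ is the sum of its
  intersections with these blocks. We choose a blockwise complement
  $\mathcal{C}=\bigoplus\mathcal{C}_{ij}$ to it in the space of all tuples,
  and let $S$ be the scheme $(N+\mathcal{C})\cap\clo{M}$. The action map from
  $GL_d\times(N+\mathcal{C})$ to the space of all tuples is smooth at $(1,N)$,
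  and so is its base change $GL_d\times S\to\clo{M}$. Hence $S$ is normal of
  dimension two at $N$ and represents $\Sing(M,N)$. Let $X$ be its irreducible
  component through $N$. Then $X=S$ near $N$, and $X\cap\orb{M}$ is dense in
  $X$.

  The scalars on $U$ act on $X$ and fix $N$. So $R:=k[X]$ is a $\IZ$-graded
  domain generated in degrees $-1,0,1$. The maximal ideal of $N$ is the sum of
  all $R_i$ with $i\neq0$ and a maximal ideal $\mathfrak{p}$ of $R_0$. The
  ideal of the non-normal locus is homogeneous, hence contains an element of
  $R_0\setminus\mathfrak{p}$. So $R':=R\otimes_{R_0}(R_0)_{\mathfrak{p}}$ is
  normal. We distinguish three cases.

  First let $R=R_0$. Then $X$ consists of block diagonal tuples. Up to
  isomorphism $M$ has only finitely many decompositions $M_1\oplus M_2$, so
  $X\subseteq\clo{M_1}\times\clo{M_2}$ for one of them. The slices
  $S_1:=(U+\mathcal{C}_{11})\cap\clo{M_1}$ and
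  $S_2:=(V+\mathcal{C}_{22})\cap\clo{M_2}$ satisfy
  $X\subseteq S_1\times S_2\subseteq S$. By disjointness both have positive
  dimension at their base points, so both are curves there. They are regular
  by the theorem on codimension one \cite{Z05a}. Thus $X$ is regular at $N$,
  which was excluded.

  Next let $R\neq R_0\neq k$. The field of invariant rational functions on $X$
  has transcendence degree one, and $R'_0$ is integrally closed in it.
  Therefore $R'_0$ is a discrete valuation ring with this fraction field. It
  follows that $R'_1$ and $R'_{-1}$ are free of rank at most one over $R'_0$.
  If one of them were zero, $R'$ would be a polynomial ring over $R'_0$ and
  hence regular. So $R'\cong R'_0[a,b]/(ab-c^{r+1})$ for a uniformiser $c$,
  and we get $\mathsf{A}_r$.

  Finally let $R_0=k$. Then $R_1R_{-1}\subseteq\mathfrak{p}=0$. After
  interchanging $U$ and $V$ if necessary, $X\subseteq N+\mathcal{C}_{12}$ is a
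  cone consisting of extensions of $V$ by $U$. It is normal, so it is the cone
  over a smooth projectively normal curve. It remains to prove that this curve
  is rational.

  The point $N$ is isolated among the block diagonal points of $S$. The
  conjugates of any neighbourhood of $V$ in $V+\mathcal{C}_{22}$ cover a
  neighbourhood of $V$ in the space of tuples. Hence every $V'$ near $V$ with
  $U\oplus V'\in\clo{M}$ is isomorphic to $V$. For each monomorphism
  $i:U\to M$, the module $M$ degenerates into $U\oplus\mathrm{coker}\,i$. So
  the monomorphisms with cokernel isomorphic to $V$ form an open subset of
  $\Hom(U,M)$. Over it, the pairs $(i,q)$ with $q\in\Hom(M,V)$ and $qi=0$ form
  a vector bundle of rank $\dhom{V}{V}$. Consequently the exact sequences
  $0\to U\to M\to V\to0$ form an irreducible rational variety. Taking the
  class in $\Ext^1(V,U)\subseteq\mathcal{C}_{12}$ maps it onto
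  $(N+\mathcal{C}_{12})\cap\orb{M}$. This irreducible subset of $S$ contains a
  dense subset of the component $X$, so its closure is $X$. Thus $X$ is
  unirational, and the curve is rational by L\"uroth's theorem.
\end{prf}

\section{Minimal degenerations with prescribed singularity}

In this section we prove theorem \ref{thm_blowup}. By lemma
\ref{lem_transfer} it suffices to find $M$ and $N$ over one quiver, which may
depend on $Y$.

The proof has three steps. We first encode $Y$ in a matrix $\Phi$ of linear
forms and let an algebra $E$ move the graphs of its values. Lemma
\ref{lem_chart} finds $Y\times k^\times$ as an open subset in the closure of
the set of graphs. Lemma \ref{lem_end} then computes the endomorphisms at the
point $(b,1)$. Finally, lemma \ref{lem_min} evaluates an intermediate
deformation shape at $M$ and at two further modules. These values force an
intermediate module other than $M$ to have as many endomorphisms as $N$.

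We may assume that $Y$ is affine, so that
\[
  k[Y]=k[\lambda_1,\ldots,\lambda_n,f_1/f_0,\ldots,f_m/f_0]
\]
with polynomials $f_a$ in $\lambda=(\lambda_1,\ldots,\lambda_n)$ and
$f_0\neq0$. Multiplying all $f_a$ by a common factor, we achieve that $f_0$
vanishes at $b$. We put $j_a:=f_0^2f_a$ for $0\leq a\leq m$.

Let $\mathcal{M}$ be the set of all monomials in $\lambda$ of degree at most
$\max_a\deg j_a$. It contains $1$ and all $\lambda_i$. For each $\mu\neq1$ in
$\mathcal{M}$ we fix a factorisation $\mu=\lambda_{i(\mu)}\mu'$. We set
\[
  K:=k^{\mathcal{M}},\qquad C':=k^{\mathcal{M}\setminus\{1\}},\qquad
  C:=C'\oplus(k^{n+1})^{m+1},\qquad W:=K\oplus C
\]
and $p:=\dim K$. Let $\nu(\lambda):=(\mu(\lambda))_{\mu\in\mathcal{M}}\in K$,
and let $\ell_a$ be the linear form on $K$ with
$\ell_a(\nu(\lambda))=j_a(\lambda)$. For $v=(v_0,\ldots,v_n)\in k^{n+1}$ we
define $\Phi(v):K\to C$ by
\[
  \Phi(v)\kappa:=\Bigl((v_0\kappa_\mu-v_{i(\mu)}\kappa_{\mu'})_{\mu\neq1},\
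  (\ell_a(\kappa)\,v)_{0\leq a\leq m}\Bigr).
\]
The map $v\mapsto\Phi(v)$ is linear, and it is injective because
$\ell_0\neq0$. We denote the graph of $\Phi(v)$ by $\Gamma(v)\subseteq W$.

Let $E\subseteq\End_k(W)$ be the algebra of dimension $n+3$ that consists of
the maps
\[
  (l,r,v):(\kappa,\gamma)\mapsto(l\kappa,\ \Phi(v)\kappa+r\gamma),
  \qquad l,r\in k,\ v\in k^{n+1}.
\]
It is the endomorphism algebra of the following representation $P$ of a quiver
with vertices $1,2,3$. The spaces are $E$, $E$ and $W$. The arrows $1\to2$ are
the right multiplications by the elements of a basis of $E$ containing the
identity. The arrows $2\to3$ are the maps $e\mapsto e\omega$, where $\omega$
runs through a basis of $W$. The first arrows force an endomorphism of $P$ to
be the left multiplication by one element $e\in E$ at both $1$ and $2$, and the
others force it to act by $e$ on $W$. Conversely, each $e$ defines an
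endomorphism in this way.

We attach the additional vertex $w$ to the vertex $3$ and use the notation of
lemma \ref{lem_vertex}. Let $M:=[K]$. The orbit $E^\times K$ is the set of all
graphs $\Gamma(v)$, and $Z$ is its closure.

To describe $Z$ we write $\hl:=(1,\lambda_1,\ldots,\lambda_n)$ and define a
linear map $\Theta=\Theta(\lambda):C'\to K$ by the recursion
\[
  (\Theta\gamma)_1=0,\qquad
  (\Theta\gamma)_\mu=\gamma_\mu+\lambda_{i(\mu)}(\Theta\gamma)_{\mu'}.
\]
Its entries are polynomials in $\lambda$. With $\nu=\nu(\lambda)$ we have
$K=k\nu\oplus\Theta(C')$ and
\begin{equation}\label{eq_phi}
  \Phi(\hl)\nu=\bigl(0,(j_a(\lambda)\hl)_a\bigr),\qquad
  \Phi(\hl)\Theta\gamma=\bigl(\gamma,(\ell_a(\Theta\gamma)\hl)_a\bigr).
\end{equation}
For $(\lambda,c,u)\in k^n\times k\times k^{m+1}$ we consider the subspace
\[
  X(\lambda,c,u):=\Bigl\{\bigl(s\nu+c\,\Theta\gamma,\ \gamma,\
  ((su_a+\ell_a(\Theta\gamma))\hl)_a\bigr)\Bigm| s\in k,\ \gamma\in C'\Bigr\}
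\]
of $W$. Let $X_0$ be the subspace with the parameters
$\lambda=\lambda(b)$, $c=0$ and $u_a=(f_a/f_0)(b)$, in particular $u_0=1$. We
set $N:=[X_0]$.

\begin{lem}\label{lem_chart}
  $X_0$ lies in $Z$, and $\Sing(Z,X_0)=\Sing(Y,b)$.
\end{lem}

\begin{prf}
  The subspaces of $W$ on which $\kappa_1$ and the coordinates of $C'$ form a
  coordinate system make up an affine chart $\mathcal{U}$ of
  $\mathrm{Gr}_p(W)$. It contains $X(\lambda,c,u)$, where these coordinates
  are $s$ and $\gamma$. The chart coordinates of this point are polynomials in
  $\lambda,c,u$, and they include $\lambda_i$, $c$ and $u_a$ themselves.
  Indeed, $\kappa_{\lambda_i}=\lambda_is+c\gamma_{\lambda_i}$, and $u_a$ is
  the coefficient of $s$ in the zeroth coordinate of the $a$-th copy of
  $k^{n+1}$. So $(\lambda,c,u)\mapsto X(\lambda,c,u)$ is a closed embedding
  into $\mathcal{U}$.

  For $c\neq0$, the equations (\ref{eq_phi}) give
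  \[
    \Gamma(c^{-1}\hl)=X\bigl(\lambda,c,(j_a(\lambda)/c)_a\bigr).
  \]
  The vectors $c^{-1}\hl$ are dense in $k^{n+1}$, so these graphs are dense in
  $Z$. Therefore
  \[
    k[Z\cap\mathcal{U}]=k[\lambda,c,j_0/c,\ldots,j_m/c]\subseteq k(\lambda,c).
  \]
  Now we invert $u_0=j_0/c$. Because $c=j_0u_0^{-1}$ and $u_a=(f_a/f_0)u_0$,
  the resulting ring is $k[Y][u_0,u_0^{-1}]$, with $u_0$ transcendental over
  $k(Y)$. Hence $Y\times k^\times$ is an open subset of $Z$. Since $j_0$
  vanishes at $b$, its point $(b,1)$ is $X_0$.
\end{prf}

From now on $\lambda=\lambda(b)$ is fixed. We put
\[
  I_0:=\im\Phi(\hl)\subseteq C,\qquad \xi:=\bigl(0,(u_a\hl)_a\bigr)\in C.
\]
All $j_a$ vanish at $\lambda$. So (\ref{eq_phi}) shows that $\Phi(\hl)$ has
kernel $k\nu$ and that $I_0$ projects isomorphically onto $C'$. As $u_0=1$, we
conclude
\begin{equation}\label{eq_x0}
  X_0=k(\nu,\xi)\oplus I_0,\qquad X_0\cap C=I_0,\qquad \xi\notin I_0.
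\end{equation}

\begin{lem}\label{lem_end}
  Let $v\in k^{n+1}$.
  \begin{enumerate}
  \item We have $\Phi(v)\nu\in I_0$.
  \item If $\Phi(v)\nu=0$ or $\im\Phi(v)\subseteq I_0$, then $v\in k\hl$.
  \item $\End(M)$ consists of all $(l,r,0)$, and $\End(N)$ consists of all
    $(l,l,v)$.
  \end{enumerate}
\end{lem}

\begin{prf}
  (a) The first equation of (\ref{eq_phi}) is an identity of polynomials, and
  its right hand side is divisible by $f_0^2$. Differentiating with respect to
  $\lambda_i$ at our point gives
  $\Phi(e_i)\nu=-\Phi(\hl)\,\partial\nu/\partial\lambda_i\in I_0$ for the unit
  vectors $e_1,\ldots,e_n$. Together with $\hl$ they span $k^{n+1}$.

  (b) The component of $\Phi(v)\nu$ at the monomial $\lambda_i$ is
  $v_0\lambda_i-v_i$, which settles the first case. In the second case choose
  $\kappa$ with $\ell_0(\kappa)=1$. The component of $\Phi(v)\kappa$ with index
  $a=0$ is $v$, and for elements of $I_0$ this component lies in $k\hl$.

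  (c) The statement on $M$ holds because $\Phi$ is injective. Every $(l,r,v)$
  preserves $I_0$ and sends $(\nu,\xi)$ to
  $l(\nu,\xi)+(0,\Phi(v)\nu+(r-l)\xi)$. By (a) and (\ref{eq_x0}), this lies in
  $X_0$ exactly when $l=r$.
\end{prf}

\begin{lem}\label{lem_min}
  If $M\leq L\leq N$ and $L\not\cong M$, then $L\cong N$.
\end{lem}

\begin{prf}
  By lemma \ref{lem_vertex}~(c) we may assume $L=[X]$ with $\dim X=p$. The
  subspace $X$ is none of the graphs $\Gamma(v)$.

  We first show $I_0\subseteq X$. Since $\dhom{M}{L}\geq\dhom{M}{M}=2$, some
  $(l,r,v)$ with $(l,v)\neq0$ maps $K$ into $X$. If $l\neq0$, then
  $X=\Gamma(v/l)$, which is excluded. So $l=0$ and $v\neq0$, and
  $I:=\im\Phi(v)$ is contained in $X$. An element $(l,r,v')$ of $E$ acts on
  $I$ by the scalar $r$. Hence a subspace $X'$ contains $I$ if and only if
  $\dhom{[I]}{[X']}$ has the maximal value $n+3$. Now
  $\delta'_{L,N}([I])\geq0$ yields $I\subseteq X_0\cap C=I_0$. By lemma
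  \ref{lem_end}~(b) we get $I=I_0$.

  Next we show $X\subseteq k\nu\oplus C$. Since $\dhom{L}{M}\geq2$, some
  $(l,r,v)$ with $(r,v)\neq0$ maps $X$ into $K$. If $r\neq0$, then
  $X=\Gamma(-v/r)$, which is excluded. So $r=0$ and $v\neq0$, and $X$ is
  contained in $I':=\ker\Phi(v)\oplus C$. An element $(l,r,v')$ of $E$ acts on
  $W/I'$ by the scalar $l$. Hence a subspace $X'$ is contained in $I'$ if and
  only if $\dhom{[X']}{[I']}=n+3$. Now $\delta_{L,N}([I'])\geq0$ yields
  $X_0\subseteq I'$, that is $\Phi(v)\nu=0$. By lemma \ref{lem_end}~(b) we get
  $I'=k\nu\oplus C$.

  Thus $X=k(s\nu,\gamma)\oplus I_0$ for some $s\in k$ and $\gamma\in C$. By
  lemma \ref{lem_end}~(a), every $(0,0,v)$ maps $X$ into
  $I_0\subseteq X\cap X_0$. Together with the identity these elements give
  \[
    n+2\leq\dhom{L}{L}\leq\dhom{L}{N}\leq\dhom{N}{N}=n+2.
  \]
  So $\Hom(L,N)$ contains, besides all $(0,0,v)$, a nonzero element $(l,r,0)$.
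  If $r=0$, then $(s\nu,0)\in X_0$, and $s=0$ by (\ref{eq_x0}). If $l=0$, then
  $\gamma\in I_0$. In both cases $X$ is stable under $(1,0,0)$, hence under
  all of $E$, which contradicts $\dhom{L}{L}=n+2$. Therefore $(l,r,0)$ is
  invertible, and it is an isomorphism from $L$ to $N$.
\end{prf}

\begin{prf}[Proof of theorem \ref{thm_blowup}.]
  By lemmas \ref{lem_vertex}~(b) and \ref{lem_chart}, $M$ degenerates into $N$
  and $\Sing(M,N)=\Sing(Y,b)$. By lemma \ref{lem_end}~(c), $\End(M)$ is
  $k\times k$ and $\End(N)$ is local of dimension $n+2$. So the codimension is
  $n$, and the indecomposable module $N$ is not a summand of $M$. The shape is
  minimal by lemma \ref{lem_min}. Our quiver has no oriented cycles, so its
  path algebra has finite dimension, and lemma \ref{lem_transfer} carries
  these properties over to $A$.
\end{prf}

The units of the subalgebra $\{l=r\}$ of $E$ already act transitively on the
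graphs. If we use this subalgebra in place of $E$, the variety $Z$ does not
change. Hence $\Sing(Y,b)$ also occurs, in codimension $n+1$, in the orbit
closure of a module whose only endomorphisms are the scalars.

\end{document}
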